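\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\bf\Large The Multi-Scale Spin-Glass Model with Arbitrary Scales}
\end{center}
\begin{center}
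Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The pressure of the multi-scale Sherrington--Kirkpatrick model is a nested moment of the partition function. Contucci and Mingione computed its limit when the exponents increase inside $(0,1)$. We compute it for all nonnegative exponents, of any size and in any order, as a supremum over Brownian martingales. The same formula holds for increasing exponents of either sign not exceeding one, and so gives the negative moments in an external field. For arbitrary real exponents the limit exists and the formula is a lower bound, which can be strict. The upper bound comes from an interpolation on a tree of copies of the system, and the lower bound from a decomposition into bands.
\end{abstract}

\section{The Multiscale SK model with arbitrary scales}

In a multiscale spin glass the couplings are split into independent groups, and each group is averaged with its own exponent. Exponent $0$ freezes a group and exponent $1$ brings it to equilibrium with the spins. Other values describe a group in contact with a separate bath, the exponent being a ratio of temperatures \cite{CKM}. Contucci and Mingione \cite{CM} proved a Parisi formula for this model under the assumption
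\be\label{order}
0<\zeta_0<\zeta_1<\dots<\zeta_{r-1}<1,
\ee
and the phase diagram is studied in \cite{CCMT}. Assumption \eqref{order} allows one to encode the averages in a Ruelle cascade, and it gives a common sign to the remainders in Guerra's interpolation \cite{G}. The model itself makes sense for all real exponents, and this is the case treated here.

Beyond \eqref{order}, the earlier results known to us concern a single scale, that is, the moments $\E Z^\zeta$. Talagrand \cite{T} computed their growth rate for $\zeta>0$. The range $0<\zeta<1$, which governs upper large deviations, is studied further in \cite{CGKLM,AL,Pei}. Negative moments govern lower deviations. Without external field they grow at the quenched rate, as predicted in \cite{DFM}; see \cite{C} for a quantitative form and for convexity in $\zeta$. We know of no formula for them in a field, and of no formula for several scales out of order.

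Our formula is of the ``un-inverted'' kind introduced by Mourrat \cite{M} and developed in \cite{CIM,CGKLM}. The proof borrows the control representation of \cite{BD,AC}. From the TAP approach of \cite{S,CPS} it borrows bands and the use of many copies with prescribed overlaps. Other sources are named where they are used.

We now define the model. For $m\in\R$ put $\cE_m[X]=m^{-1}\log\E e^{mX}$, with $\cE_0=\E$. Let $R(x,y)=x\cdot y/N$. Fix $h\in\R$ and nonzero even polynomials $\Delta_1,\dots,\Delta_r$ with nonnegative coefficients and no constant term. Let $H_1,\dots,H_r$ be independent centered Gaussian processes on $\R^N$ with
\[
\E H_l(x)H_l(y)=N\Delta_l(R(x,y)).
\]
Write $H_{\le l}=H_1+\dots+H_l$, $\xi_l=\Delta_1+\dots+\Delta_l$, $\xi_0=0$ and $T=\xi_r'(1)$. Given $\zeta=(\zeta_0,\dots,\zeta_{r-1})\in\R^r$, set $\zeta_r=1$ and
\be\label{model}
X_r=\log\sum_{\sigma\in\{-1,1\}^N}e^{H_{\le r}(\sigma)+h\sum_i\sigma_i},\qquad
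X_{l-1}=\cE^{(l)}_{\zeta_{l-1}}[X_l],\qquad p_N(\zeta)=\frac{X_0}{N},
\ee
where $\cE^{(l)}$ averages over $H_l$ only. The model of \cite{CM} has $\Delta_l(x)=(\gamma_l^2-\gamma_{l-1}^2)x^2$ and $h=0$. The facts about nested averages that we use are collected in the Appendix.

\section{Main result}

For $s\ge0$ let $\xi_l^*(s)=\max_{0\le q\le1}(sq-\xi_l(q))$. These functions are nonnegative and $1$-Lipschitz, and $\xi_l^*-\xi_{l+1}^*$ is nondecreasing. Moreover
\be\label{tangent}
\xi_l(x)-sx\ge-\xi_l^*(s)\quad\text{for }|x|\le1,\qquad\text{with equality if }x\ge0,\ s=\xi_l'(x).
\ee

\begin{definition}
Let $W$ be a standard Brownian motion, $U$ an independent uniform variable, and $\cF_s=\sigma(U,W_u:u\le s)$. Let $\cA$ be the set of $\cF_T$-measurable variables $\alpha$ with values in $[-1,1]$. For $\alpha\in\cA$ put $\alpha_s=\E[\alpha|\cF_s]$ and
\[
\Gamma(s)=\E\alpha_s^2,\qquad \Lambda(s)=\int_0^s\Gamma,\qquad G_l=\Lambda-\xi_l^*,\qquad S_l=\max_{[0,T]}G_l .
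\]
\end{definition}

Note that $S_0=G_0(0)=0$. Let $\fs(a)$ be the entropy of a $\pm1$ variable with mean $a$, and let $\cI(\alpha)=\E[\alpha(h+W_T)+\fs(\alpha)]$. The functional of the model is
\begin{align}
\cV_\zeta(\alpha)&=\cI(\alpha)+\frac12G_r(T)-\frac12\sum_{l=1}^r(\zeta_l-\zeta_{l-1})S_l\label{V}\\
&=\cI(\alpha)+\frac12\big(G_r(T)-S_r\big)+\frac12\sum_{l=1}^r\zeta_{l-1}(S_l-S_{l-1}).\label{V2}
\end{align}

For a real step function $m$ on $[0,T]$, let $\Phi_m$ solve
\[
\partial_s\Phi+\tfrac12\partial_y^2\Phi+\tfrac12m(s)(\partial_y\Phi)^2=0,\qquad\Phi(T,y)=\log2\cosh y .
\]
When $\zeta$ is nondecreasing there is also a functional of Parisi type. For finitely supported probability measures $\mu_1,\dots,\mu_r$ on $[0,T]$, take $m(s)=\zeta_0+\sum_l(\zeta_l-\zeta_{l-1})\mu_l([0,s])$ and put
\[
\cP_\zeta(\mu)=\Phi_m(0,h)-\frac12\xi_r^*(T)+\frac12\sum_{l=1}^r(\zeta_l-\zeta_{l-1})\int\xi_l^*\,d\mu_l .
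\]

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] For every $\zeta\in\R^r$ the limit $p(\zeta)=\lim_Np_N(\zeta)$ exists, and $p(\zeta)\ge\sup_\cA\cV_\zeta$.
\item[(b)] If $\zeta_0,\dots,\zeta_{r-1}\ge0$, then
\[
p(\zeta)=\sup_{\alpha\in\cA}\cV_\zeta(\alpha).
\]
\item[(c)] If $-\infty<\zeta_0\le\dots\le\zeta_{r-1}\le1$, then $p(\zeta)=\sup_\cA\cV_\zeta=\inf_\mu\cP_\zeta(\mu)$.
\item[(d)] For a model with two SK scales, $h=1/4$ and $\zeta_0<0<\zeta_1$, the inequality in (a) is strict.
\end{itemize}
\end{theorem}

Under \eqref{order}, part (c) is the formula of \cite{CM}, written in the variable $s=\xi_l'(q)$. By \eqref{AC} below, $\cP_\zeta$ is convex in $\mu$. This answers, in these variables and by the mechanism of \cite{AC}, the convexity question raised in \cite{CM}.

For $r=1$, parts (b) and (c) together give $\lim N^{-1}\log\E Z^\zeta$ for every real $\zeta$ and $h$. In general, each ascent $\zeta_l>\zeta_{l-1}$ contributes an infimum to \eqref{V}, and each descent contributes a supremum over one overlap.

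\section{Upper bound, interpolation on a tree of copies}

\begin{prop}\label{upper}
Under the hypothesis of (c), $p_N\le\inf\cP_\zeta\le\sup\cV_\zeta$. Under the hypothesis of (b), $\limsup_Np_N\le\sup\cV_\zeta$.
\end{prop}

A \emph{path} $\pi$ is a sequence of stages $(m_i,l_i,s_i)_{1\le i\le J}$ leading from $(l_0,s_0)=(0,0)$ to $(l_J,s_J)=(r,T)$. We require that $s_i\ge s_{i-1}$, that $l_i-l_{i-1}\in\{0,1\}$, and that $m_i=\zeta_{l_{i-1}}$ whenever the label $l_i$ rises. With $m=m_i$ on $[s_{i-1},s_i)$ and $\vartheta_i=\xi^*_{l_i}(s_i)$, put
\[
\cP(\pi)=\Phi_m(0,h)-\frac12\sum_im_i(\vartheta_i-\vartheta_{i-1}).
\]

Paths will be built from \emph{pieces}. Take an interval $[v,v']$, a number $m_*$, weights $w_l,\dots,w_{l'}\ge0$ and finitely supported probability measures $\mu_l,\dots,\mu_{l'}$ on $[v,v']$. Put $m(s)=m_*+\sum_jw_j\mu_j([v,s])$ and $m^*=m_*+\sum_jw_j$. The piece goes from $(l,v)$ to $(l',v')$ along the graph of $m$, with nondecreasing exponents. It raises the label from $j$ to $j+1$ at the exponent $m_*+w_l+\dots+w_j$, which will always equal $\zeta_j$.

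Let $l(u),s(u)$ be the label and position at which the exponent crosses $u$. Summing by parts over the piece,
\begin{align}
-\sum_im_i(\vartheta_i-\vartheta_{i-1})&=m_*\xi_l^*(v)-m^*\xi_{l'}^*(v')+\int_{m_*}^{m^*}\xi^*_{l(u)}(s(u))\,du\notag\\
&\le m_*\xi_l^*(v)-m^*\xi_{l'}^*(v')+\sum_jw_j\int\xi_j^*\,d\mu_j.\label{sort}
\end{align}
To see the inequality, write $\xi_j^*=\xi_{l'}^*+\sum_{j\le i<l'}(\xi_i^*-\xi_{i+1}^*)$. On both sides the nondecreasing function $\xi_i^*-\xi^*_{i+1}$ is integrated against a part of $\sum_jw_j\mu_j$ of mass $w_l+\dots+w_i$. On the left this part is the leftmost one.

\begin{proof}[Proof of Proposition \ref{upper} in case (c)]
Let $\pi$ be the piece on $[0,T]$ with $m_*=\zeta_0$, $w_0=0$ and $w_l=\zeta_l-\zeta_{l-1}$. We compare two systems with exponents $m_i$. In the first, stage $i$ carries $H_{l_i}$ if the label rises, and nothing otherwise. In the second it carries a Gaussian external field of variance $s_i-s_{i-1}$. The pressures are $Np_N$ and $N\Phi_m(0,h)$.

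By \eqref{tangent} the cumulative covariances differ by at least $-N\vartheta_i$, with equality on the diagonal for $i=J$. So \eqref{der} and \eqref{sort} give $p_N\le\cP(\pi)\le\cP_\zeta(\mu)$. By \eqref{AC},
\[
\cP_\zeta(\mu)=\max_{\alpha\in\cA}\Big\{\cI(\alpha)+\frac12G_r(T)-\frac12\sum_l(\zeta_l-\zeta_{l-1})\int G_l\,d\mu_l\Big\}.
\]
Restrict the $\mu_l$ to a finite grid containing $T$. The vectors formed by $\cI(\alpha)$ and the values of $\Lambda$ on the grid make up a bounded convex set, because $U$ can be used to choose between two elements of $\cA$. The minimax theorem therefore applies. The $G_l$ are $1$-Lipschitz, so refining the grid gives $\inf\cP_\zeta\le\sup\cV_\zeta$.
\end{proof}

When $\zeta$ has descents, we restore the order by copying the system. For leaves $a,b\in[k]^r$, let $a\wedge b$ be the first index at which they differ, with $a\wedge a=r+1$. A disorder has \emph{depth} $d\in\{1,\dots,r+1\}$ if one independent copy of it is attached to each node $(a_1,\dots,a_{d-1})$. Each copy is then shared by $\kappa_d=k^{r+1-d}$ leaves. Put $K=k^r$.

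Place a configuration $\sigma^a$ on every leaf, and give $H_d$ depth $d$ and exponent $\zeta_{d-1}/\kappa_d$. Since
\be\label{copy}
\cE_{m/\kappa}[\kappa X]=\kappa\,\cE_m[X]
\ee
and $\cE_m$ is additive on independent variables, this tree system has pressure $KNp_N$. Under its tilted law $\PP'$, the children of each node evolve independently, according to the tilted law of \eqref{model}. In particular, the restriction of $\PP'$ to a regular subtree is the tilted law of that smaller tree.

\begin{lemma}\label{ramsey}
For all $k\ge2$ and $\delta>0$ there is $c>0$ with the following property. For every $N$ there are $0\le q_1\le\dots\le q_r\le1$ such that the set
\[
\Omega=\{\,|R(\sigma^a,\sigma^b)-q_{a\wedge b}|\le\delta\ \text{ for all }a\ne b\,\}
\]
has $\PP'(\Omega)\ge c$.
\end{lemma}

\begin{proof}
We use Ramsey's theorem for trees. Given $k_1$ and a number of colours, there is $k_2$ such that every colouring of the pairs of leaves of $[k_2]^r$ has a subtree isomorphic to $[k_1]^r$ on which the colour depends only on $a\wedge b$.

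Here is the argument, by induction on $r$. A colouring of single leaves is constant on a large subtree, by the pigeonhole principle at each level. Hence two large trees can be shrunk so that all pairs between them have one colour. Indeed, cut down the second tree, colour each leaf of the first by its vector of colours towards the second, and use the previous remark twice. Do this in turn for all pairs among a fixed large number of children of the root. Then apply the induction hypothesis below each child. Finally select $k_1$ children by the pigeonhole principle and the ordinary Ramsey theorem.

Now take $k_1\ge k$ and colour each pair by its overlap, rounded to precision $\delta'$. The number of subtrees and of colour sequences does not depend on $N$. So one subtree is homogeneous with one sequence $\tilde q_1,\dots,\tilde q_r$ with probability at least $c$.

On this event, the mean of the $\sigma^a$ below a node of $[k_1]^{l-1}$ has squared norm $N(\tilde q_l+O(\delta'+1/k_1))$. By convexity of the norm, $\tilde q$ is within $O(\delta'+1/k_1)$ of a nondecreasing sequence in $[0,1]$. Choose $\delta'$ small and $k_1$ large, and restrict to $[k]^r$.
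\end{proof}

\begin{proof}[Proof of Proposition \ref{upper} in case (b)]
By \eqref{rep} and \eqref{V}, both sides are Lipschitz in $\zeta$, uniformly in $N$. So we may assume that all $\zeta_l>0$. Fix
\[
L=\max_{0\le l\le r}\zeta_l+\sum_{l=1}^r|\zeta_l-\zeta_{l-1}|,\qquad0<\eta\le\min_{0\le l\le r}\zeta_l,\qquad k\ge\max(2,L/\eta).
\]
Take $q$ and $\Omega$ from Lemma \ref{ramsey}, and put $v_l=\xi_l'(q_l)$, $v_0=0$, $v_{r+1}=T$.

\emph{Step 1: interpolation.} Build a path from $r+1$ pieces, all with $m_*=0$. For $d\le r$, piece $d$ lives on $[v_{d-1},v_d]$ and has labels $d-1,d$, weights $\zeta_{d-1},L-\zeta_{d-1}$ and measures $\mu_d,\nu_d$. The last piece lives on $[v_r,T]$ and has label $r$, weight $1$ and measure $\mu_{r+1}$. Raise all exponents below $\eta$ to $\eta$. This changes $\cP(\pi)$ by at most $\eta T$.

Give a stage of piece $d$ the depth $d$ and the exponent $n_i=m_i/\kappa_d$. Since $L/k\le\eta$, the $n_i$ are nondecreasing and lie in $[\eta/K,1]$. Consider the two systems of the previous proof, now on the tree. By \eqref{copy} their pressures are $KNp_N$ and $KN\Phi_m(0,h)$. Restrict the spins in both to $\Omega$. The second pressure decreases. By \eqref{tilt}, the first loses at most $(K/\eta)\log(1/c)$.

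After a stage $i$ of depth $d$, the cumulative covariances at $(\sigma^a)$ and $(\tilde\sigma^a)$ differ by
\[
N\sum_{a,b}\big[\xi_l(R(\sigma^a,\tilde\sigma^b))-sR(\sigma^a,\tilde\sigma^b)\big]\ \ge\ -N\sum_{a,b}\xi_l^*(s)=:-\Theta_i .
\]
Here $(l,s)=(l_i,s_i)$ if $a\wedge b\ge d$, and $(l,s)=(a\wedge b,v_{a\wedge b})$ otherwise. For $i=J$ and $\tilde\sigma=\sigma\in\Omega$, equality holds up to $CNK^2\delta$. There are $K\kappa_d$ pairs with $a\wedge b\ge d$, so
\[
n_i(\Theta_i-\Theta_{i-1})=KNm_i(\vartheta_i-\vartheta_{i-1}).
\]
Thus \eqref{der} gives $p_N\le\cP(\pi)+CK\delta+\log(1/c)/(\eta N)$, for every choice of the measures.

\emph{Step 2: minimax.} By \eqref{sort} and \eqref{AC}, $\cP(\pi)\le\eta T+\sup_\alpha B(\alpha;\mu,\nu)$, where
\[
B=\cI(\alpha)+\frac12\Big[G_r(T)-\!\int\! G_r\,d\mu_{r+1}\Big]+\frac12\sum_{d=1}^r\Big[LG_d(v_d)-\zeta_{d-1}\!\int\! G_{d-1}\,d\mu_d-(L-\zeta_{d-1})\!\int\! G_d\,d\nu_d\Big].
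\]
As before, we may exchange the infimum over $(\mu,\nu)$ with the supremum over $\alpha$. It remains to show that $\inf_{\mu,\nu}B\le\cV_\zeta(\alpha)$ for each $\alpha$.

Let $e_l^+$, $e_l^-$, $D_l^+$, $D_l^-$ be the maxima of $G_l-G_l(v_l)$ over $[v_l,v_{l+1}]$, $[v_{l-1},v_l]$, $[v_l,T]$, $[0,v_l]$ respectively. Let $D_l=\max(D_l^+,D_l^-)=S_l-G_l(v_l)$. Let $B_0$ be \eqref{V} with $G_l(v_l)$ in place of $S_l$. Then
\[
\inf_{\mu,\nu}B=B_0-\frac12\sum_{l=0}^r\zeta_le_l^+-\frac12\sum_{l=1}^r(L-\zeta_{l-1})e_l^-,\qquad
\cV_\zeta=B_0-\frac12\sum_{l=1}^r(\zeta_l-\zeta_{l-1})D_l .
\]
Since $G_{l+1}-G_l$ is nondecreasing, we have $D_l^+\le e_l^++D_{l+1}^+$ and $D_l^-\le e_l^-+D_{l-1}^-$, with $D^+_{r+1}=D_0^-=0$. In particular $0\le D_l-D_l^+\le\sum_je_j^-$. Also, because $\zeta\ge0$,
\[
\sum_{l=1}^r(\zeta_l-\zeta_{l-1})D_l^+=\sum_{l=1}^r\zeta_l(D_l^+-D_{l+1}^+)-\zeta_0D_1^+\le\sum_{l=1}^r\zeta_le_l^+ .
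\]
The choice of $L$ now gives $\inf B\le\cV_\zeta$. Let $N\to\infty$, then $\delta\to0$, then $\eta\to0$.
\end{proof}

\section{The free energy of a band}

Let $(a,a')$ be a random pair with finitely many values in $[-1,1]^2$, with rational probabilities, and with $\E[a'|a]=a$. In this section $N$ runs over the multiples of a common denominator. Fix $M\in\R^N$ whose empirical law is the law of $a$. The \emph{band} is
\[
B_N=\{y\in\R^N:\ (M_i,M_i+y_i)_{i\le N}\text{ has as empirical law the law of }(a,a')\}.
\]
On $B_N$ we have $y\cdot M=0$ and $R(y,y)=\rho:=\E(a'-a)^2$. The band is a single orbit of the permutations preserving $M$, and its barycenter is $0$.

Let $\chi$ be a convex polynomial with nonnegative coefficients and $\chi(0)=0$. Let $H$ be a centered Gaussian process on $B_N$ with covariance $N\chi(R)$, and put $t_*=\chi'(\rho)$. We write $\Ent(\cdot|\cdot)$ for conditional Shannon entropy.

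\begin{prop}\label{band}
Suppose that $(a,a')$ lives on a filtered space with a Brownian motion $W$, and that $a$ is $\cF_0$-measurable. Put
\[
\lambda(s)=\int_0^s\E\big(\E[a'-a|\cF_u]\big)^2du,\qquad g(x)=\lambda(\chi'(x))-x\chi'(x)+\chi(x).
\]
Then for every $b>0$
\be\label{bandeq}
\liminf_N\frac1{bN}\E\log\sum_{y\in B_N}e^{bH(y)}\ge\E[(a'-a)W_{t_*}]+\frac{\Ent(a'|\cF_{t_*})}b-\frac b2\Big(\max_{[0,\rho]}g-g(\rho)\Big).
\ee
\end{prop}

This is the lower half of a constrained Parisi formula, in un-inverted form; compare \cite{P,CPS}. We give a direct proof along the Hamilton--Jacobi lines of \cite{M2,ChM}. A uniform Hamilton--Jacobi equation at fixed empirical law is proved by a different argument in \cite{CHI}.

\begin{proof}
Brownian scaling reduces the claim to $b=1$. Fix $k$ and let $w=1/(k+1)$. For $0=s_0<s_1<\dots<s_k$ put $u_i=\sqrt{s_i-s_{i-1}}$. Consider $k$ stages on $B_N$ with exponents $w,2w,\dots,kw$. Stage $i$ carries $u_iz_i\cdot y$, with $z_i$ standard Gaussian in $\R^N$. Stage $1$ also carries $\sqrt tH$, where $t\in[0,1]$.

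Let $Nf_N(t,u)$ be the pressure, and let $F_N(t,s)=f_N-\rho s_k/2$. Put $Q_i=|\E'[y|\cH_i]|^2/N$. By \eqref{der},
\be\label{dF}
\partial_{s_i}F_N=-\frac w2\E'Q_i,\qquad\partial_tF_N=\frac{\chi(\rho)}2-\frac w2\sum_{i=1}^k\E_i'\chi(R).
\ee
In particular $F_N$ is Lipschitz, uniformly in $N$.

\emph{Step 1: the limit is differentiable in $u$.} Take two independent systems of sizes $N$ and $N'$, possibly with different amplitudes $u$. Replace their two Hamiltonians $H$ by one of size $N+N'$, as in \cite{GT}. Since $\chi$ is convex and self-overlaps are fixed, \eqref{der} shows that the pressure increases. It increases again when $B_N\times B_{N'}$ is enlarged to $B_{N+N'}$. Thus $Nf_N$ is superadditive, and $f_N\to f$, $F_N\to F$. By \eqref{second}, $f_N$ is convex in $u$.

Now take $N'=N$ and amplitudes $u\pm\delta$. For $\eta\in[-1,1]^N$, let $\Psi(\eta)$ be the pressure on $B_{2N}$ with amplitudes $u+\eta_j\delta$ at site $j$ and $u-\eta_j\delta$ at site $N+j$. We have just shown that
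\[
Nf_N(t,u+\delta)+Nf_N(t,u-\delta)\le\Psi(1,\dots,1).
\]
Exchanging the sites $j$ and $N+j$ shows that $\Psi$ is even in each $\eta_j$. By \eqref{second},
\[
\partial^2_{\eta_j}\Psi\le C|\delta|^2\sum_i\E'(z_{i,j}^2+z_{i,N+j}^2).
\]
Given the earlier stages and the rest of its own stage, $z_{i,j}$ has a $\PP'$-density proportional to $e^{-z^2/2+\psi(z)}$, with $|\psi'|\le2(|u|+|\delta|)$. Integration by parts therefore bounds its second moment. Moving the $\eta_j$ to $0$ one at a time gives $\Psi(1,\dots,1)\le2Nf_{2N}(t,u)+CN|\delta|^2$. Hence, locally uniformly,
\[
0\le f(t,u+\delta)+f(t,u-\delta)-2f(t,u)\le C|\delta|^2 .
\]
So $f$ is differentiable in $u$. By convexity its gradient is continuous in $(t,u)$ and is the limit of $\nabla_uf_N$. Thus $q_i(t,s)=\lim_N\E'Q_i$ exists and is continuous, $\partial_{s_i}F=-wq_i/2$, and $0\le q_1\le\dots\le q_k\le\rho$.

\emph{Step 2: the overlaps concentrate.} Fix $(t,s)$ and $1\le j<l\le k$. The value $\mathsf X_j$ of the recursion after $j$ stages is convex in $u_l$, with derivative
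\[
Y_l=Nu_l\Big(\rho-w\sum_{i\ge l}\E'[Q_i|\cH_j]\Big).
\]
By \eqref{tilt}, for small $\varepsilon$ of either sign,
\[
f_N(t,u+\varepsilon e_l)-f_N(t,u)\ge(wN)^{-1}\log\E'e^{w\varepsilon Y_l}.
\]
Step 1 and Markov's inequality show that $Y_l/N\to\partial_{u_l}f$ in $\PP'$-probability. Use this for $l=j+1$ and, if $j+2\le k$, for $l=j+2$. We get $\E'[Q_{j+1}|\cH_j]\to q_{j+1}$ in $L^1(\PP')$. This conditional expectation is at least $Q_j$, so
\be\label{Qconc}
\limsup_N\E'|Q_j-q_j|\le2(q_{j+1}-q_j).
\ee

Next, realize the field of stage $j+1$ as a Brownian motion on $[s_j,s_{j+1}]$. Let $\Phi(s,\cdot)$ be the value of the recursion at time $s$, as a function of the field. Let $\bar y_s$ and $C_s$ be the conditional mean and covariance of $y$ at that time. Under $\PP'$, the process $\bar y_s=\nabla\Phi$ is a martingale with diffusion matrix $\nabla^2\Phi$. Hence $\int\E'|\nabla^2\Phi|^2ds\le N\rho$ in Hilbert--Schmidt norm. By \eqref{second}, $\nabla^2\Phi\succeq wC_s$. So $\E'|C_s|^2=O(N)$ for some $s\in(s_j,s_{j+1})$.

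Take two samples $y,y'$ sharing the first $j$ stages. At that time $s$,
\[
\E_j'\big(R(y,y')-R(\bar y_s,\bar y_s')\big)^2\le N^{-2}\,\E'_j\big[|C_s||C_s'|+N\rho(|C_s|+|C'_s|)\big]\to0 .
\]
Also $\E'_j|R(\bar y_s,\bar y_s')-Q_j|\le2\sqrt\rho\,(\E'Q_{j+1}-\E'Q_j)^{1/2}$. Together with \eqref{Qconc}, this gives
\[
\limsup_N\E_j'|R-q_j|\le C\sqrt{q_{j+1}-q_j}\qquad(j<k).
\]
The increments of $q$ sum to at most $\rho$. So \eqref{dF} yields, with $C$ depending only on $\chi$ and $\rho$,
\be\label{HJ}
\liminf_N\partial_tF_N\ge\frac{\chi(\rho)}2-\frac w2\sum_i\chi(q_i)-\frac C{\sqrt k}.
\ee
By Fatou's lemma, $F$ satisfies this inequality in integrated form.

\emph{Step 3: characteristics.} Solve $\dot s_i=-\chi'(q_i(t,s))$ backwards from $s_i(1)=i\varepsilon$. The gaps $s_i-s_{i-1}$ can only grow as $t$ decreases, so Peano's theorem gives a solution on $[0,1]$. Let $\theta(x)=x\chi'(x)-\chi(x)$. By \eqref{HJ},
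\[
F(1,s(1))\ge F(0,s(0))+\frac{\chi(\rho)}2+\frac w2\sum_i\int_0^1\theta(q_i)\,dt-\frac C{\sqrt k}.
\]
Choose $x_i\in[0,\rho]$ with $\chi'(x_i)=\int_0^1\chi'(q_i)dt$. Convexity gives $\theta(q_i)\ge x_i\chi'(q_i)-\chi(x_i)$, so $\int\theta(q_i)dt\ge\theta(x_i)$. Up to an error $O(\varepsilon)$, we may replace $s(1)$ by $0$ and $s(0)$ by $\bar s=(\chi'(x_i))_i$. By Gaussian concentration, $F(1,0)$ exceeds the left side of \eqref{bandeq} by at most $w\chi(\rho)/2$.

\emph{Step 4: the decoupled system.} The quantity $N(F_N(0,\bar s)+\rho t_*/2)$ is the pressure obtained by adding a last field of variance $t_*-\bar s_k$ and exponent $1$. We bound it from below with \eqref{rep}.

At each site $j$ take an independent copy of the filtered space conditioned on $a=M_j$, and set $y_j=a'-a$. By the law of large numbers, changing $o(N)$ coordinates on average turns $y$ into a point $\hat y(y)\in B_N$. This changes the energy and the quadratic term of \eqref{rep} by $o(N)$. It lowers the entropy by at most $\Ent(y|\hat y)$, which is $o(N)$ by Fano's inequality. Therefore
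\[
F(0,\bar s)\ge\E[(a'-a)W_{t_*}]+\Ent(a'|\cF_{t_*})+\frac12\Big(\lambda(t_*)-w\sum_i\lambda(\bar s_i)-\rho t_*\Big).
\]
When this is inserted in Step 3, the terms in $\lambda$ and $\chi$ add up to $\frac12g(\rho)-\frac w2\sum_ig(x_i)$. Let $\varepsilon\to0$ and then $k\to\infty$.
\end{proof}

\subsection{Stability under negative moments}

The center of a band will be chosen after part of the disorder is known. The next result shows that this can only cost the linear part of that disorder. It combines Chatterjee's superconcentration argument \cite{Cha} with the small deviation inequality for convex functions of \cite{PV,C}.

\begin{prop}\label{stable}
Let $z$, $H^\circ$, $H'$ be independent and centered Gaussian, with $z\in\R^N$. Suppose that $H^\circ$ and $H'$ have covariances $N\chi^\circ(R)$ and $N\chi_1(R)$ on $B_N$, where $\chi^\circ,\chi_1$ are polynomials with nonnegative coefficients and $\chi^\circ(x)=O(x^2)$. Then for every $L>0$
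\[
\cE_{-L}\Big[\E_{H'}\log\sum_{y\in B_N}e^{z\cdot y+H^\circ(y)+H'(y)}\Big]\ge\E\log\sum_{y\in B_N}e^{H^\circ(y)+H'(y)}-o(N).
\]
\end{prop}

\begin{proof}
Write $H^\circ(y)=\gamma\cdot\phi(y)$ with $\gamma$ standard Gaussian. Let $f(\gamma,z)$ be the convex function in the bracket, and let $f_0=f(\cdot,0)$. When $z=0$, a Gibbs sample is uniform on $B_N$ after averaging over the disorder. So $\E\nabla_zf(\gamma,0)=0$.

Fix $z$ and apply Lemma \ref{control} on $[0,1]$, with $m=-L$, to $f(\cdot,z)$. Use the affine minorant given by the tangent plane of $f$ at $(W_1,0)$. By the Clark--Ocone formula, $\int_0^1\E|A_s|^2ds=\Var f_0$. Hence $\cE_{-L}[f(\cdot,z)]\ge\E f_0-\frac L2\Var f_0$ for every $z$. It remains to show that $\Var f_0=o(N)$.

The Hermite expansion gives, for every $n_0$,
\[
\Var f_0\le\sum_{n=1}^{n_0}\frac{|\E\nabla^nf_0|^2}{n!}+\frac{\E|\nabla f_0|^2}{n_0},\qquad|\nabla f_0|^2\le N\chi^\circ(\rho).
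\]
The tensor $\E\nabla^nf_0$ is a linear combination, with coefficients depending only on $n$, of tensors $\E\langle\phi(y^{i_1})\otimes\dots\otimes\phi(y^{i_n})\rangle$ built from Gibbs replicas. Compute the squared norm of such a tensor with two independent copies of all the disorder. By H\"older's inequality it is at most $\E|N\chi^\circ(R(y,y'))|^n$, with $y,y'$ independent and uniform on $B_N$.

The variable $y\cdot y'$ is centered. It is subgaussian on the scale $\sqrt N$, by the bounded differences inequality for random permutations. Since $\chi^\circ(x)=O(x^2)$, the last expectation is bounded in $N$. Let $N\to\infty$ and then $n_0\to\infty$.
\end{proof}

\section{Lower bound}

\begin{prop}\label{lower}
For every $\zeta\in\R^r$ and $\alpha\in\cA$, $\liminf_Np_N(\zeta)\ge\cV_\zeta(\alpha)$.
\end{prop}

\begin{proof}
Splitting each scale into $n$ scales with covariance $\Delta_l/n$ and the same exponent changes neither $p_N$ nor $\cV_\zeta$. So it suffices to prove that
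\be\label{goal}
\liminf_Np_N\ge\cV_\zeta(\alpha)-\max_j|\zeta_{j-1}|\cdot\max_j\Delta_j'(1).
\ee
By \eqref{der}, adding one spin changes $Np_N$ by $O(1)$. So we may restrict $N$ to the multiples of any fixed integer.

\emph{Step 1: the overlaps.} For $0\le j\le r$ let $v_j$ be the smallest maximizer of $G_j$, and let $q_j=\Gamma(v_j)$. Then $v_0=0$. Both sequences are nondecreasing, because $G_{j+1}-G_j$ and $\Gamma$ are.

For $j\ge1$ the derivative of $\xi_j^*$ is $(\xi_j')^{-1}$ on $[0,\xi_j'(1)]$ and $1$ afterwards. Since $\Gamma$ is continuous with values in $[0,1]$, the first order condition gives $v_j=\xi_j'(q_j)$, including at the endpoints. This also holds for $j=0$. By convexity of $\Lambda$,
\[
S_j\ge G_j(\xi_j'(q_i))\ge\Lambda(v_i)-v_iq_i+\xi_j(q_i)=S_i+\xi_j(q_i)-\xi_i(q_i)
\]
for all $i,j$. Therefore
\be\label{env}
\Delta_j(q_{j-1})\le S_j-S_{j-1}\le\Delta_j(q_j).
\ee
Set also $\xi_{r+1}=\xi_r$, $v_{r+1}=T$ and $q_{r+1}=1$.

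\emph{Step 2: the bands.} Fix $\delta\in(0,1)$. Approximate $\alpha$ within $\delta$ in $L^2$ by a rational-valued $\hat\alpha\in\cA$. Take it to be a function of $U$ and of the increments of $W$ over a finite partition containing the $v_j$, each read through finitely many equiprobable cells.

For $j\le r$ let $a_j$ be the conditional expectation of $\hat\alpha$ given $\lfloor\hat\alpha_{v_i}/\delta\rfloor$, $i\le j$. Let $a_{r+1}=\pm1$ have conditional mean $\hat\alpha$ given $U$ and $W$. Then $(a_j)$ is a martingale whose law has rational probabilities. For $j\le r$, the variable $a_j$ is $\cF_{v_j}$-measurable, takes at most $n_\delta=(3/\delta)^{r+1}$ values, and is within $2\delta$ of $\alpha_{v_j}$ in $L^2$. Put $\hat q_j=\E a_j^2$.

For $1\le j\le r+1$ let $e_j$ be the right side of \eqref{bandeq} for the pair $(a_{j-1},a_j)$, the filtration and Brownian motion restarted at $v_{j-1}$, and
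\[
\chi(x)=\xi_j(\hat q_{j-1}+x)-\xi_j(\hat q_{j-1})-\xi_{j-1}'(\hat q_{j-1})\,x .
\]
We take $b=\delta^{-1/2}$ for $j\le r$, and $b=1$ for $j=r+1$. Up to errors $O(\delta)$ we have $\rho=q_j-q_{j-1}$, $t_*=v_j-v_{j-1}$ and
\[
g(x)=G_j\big(\xi_j'(q_{j-1}+x)\big)+\text{constant}.
\]
So $\max g-g(\rho)$ is $O(\delta)$ for $j\le r$, and at most $S_r-G_r(T)+O(\delta)$ for $j=r+1$. The energy terms add up to $\E[\alpha W_T]+o(1)$. The entropy is nonnegative, and at least $\E\fs(\hat\alpha)$ for $j=r+1$. Hence
\be\label{sume}
\liminf_{\delta\to0}\Big(h\E\hat\alpha+\sum_{j=1}^{r+1}e_j\Big)\ge\cI(\alpha)+\frac12\big(G_r(T)-S_r\big).
\ee

\emph{Step 3: induction on the scales.} Let $\Sigma_j\subset\R^N$ be the set of vectors whose empirical law is the law of $a_j$. Put $c_r=h\E\hat\alpha+e_{r+1}$ and
\[
c_{j-1}=c_j+e_j+\frac{\zeta_{j-1}}2\Delta_j(\hat q_{j-1})-\frac{|\zeta_{j-1}|}2\big(\Delta_j(\hat q_j)-\Delta_j(\hat q_{j-1})\big)-\sqrt\delta\log n_\delta .
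\]
We claim that for $0\le j\le r$, $L>0$ and $M\in\Sigma_j$,
\be\label{ind}
\cE_{-L}\big[X_j-H_{\le j}(M)\big]\ge Nc_j-o(N).
\ee
Here the average is over all the disorder. By symmetry it does not depend on $M$.

Let $M\in\Sigma_{j-1}$, and let $B_N$ be its band for the pair $(a_{j-1},a_j)$. Then $M+B_N\subset\Sigma_j$. Since $y\cdot M=0$, the process $H_l(M+y)-H_l(M)$ on $B_N$ is independent of $H_l(M)$. Its covariance is $N(\Delta_l(\hat q_{j-1}+R)-\Delta_l(\hat q_{j-1}))$. With $H_{r+1}=0$, put
\[
Y=\frac1b\log\sum_{y\in B_N}\exp\big(b[H_{\le j}(M+y)-H_{\le j}(M)]\big).
\]
Apply Proposition \ref{stable} with $H'$ coming from $H_j$, and with $z\cdot y+H^\circ$ coming from $H_{\le j-1}$. Dropping $z$ leaves exactly the covariance $\chi$ of Step 2. So Proposition \ref{band} gives, for every $L$,
\be\label{Ybound}
\cE_{-L}\big[\E^{(j)}Y\big]\ge Ne_j-o(N).
\ee
For $j=r+1$ we have $X_r-H_{\le r}(M)\ge Nh\E\hat\alpha+Y$. This proves \eqref{ind} at level $r$.

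Assume \eqref{ind} at a level $j\ge1$, and let $Z=\min_{x\in\Sigma_j}(X_j-H_{\le j}(x))$. A union bound gives
\[
\cE_{-L}[Z]\ge Nc_j-NL^{-1}\log n_\delta-o(N).
\]
The left side is nonincreasing in $L$. So in fact $\cE_{-L}[Z]\ge Nc_j-o(N)$ for every $L$. Next,
\[
X_j\ge Z+\max_{y\in B_N}H_{\le j}(M+y)\ge Z+H_{\le j}(M)+Y-N\sqrt\delta\log n_\delta .
\]
Fix $\eta>0$. Use \eqref{holder}, the independence of $H_j(M)$ and $Y$, and Gaussian concentration of $Y$ in $H_j$. For some $L'$ we obtain
\begin{align*}
X_{j-1}-H_{\le j-1}(M)\ge{}&\cE^{(j)}_{-L'}[Z]+\E^{(j)}Y+N\frac{\zeta_{j-1}-\eta}2\Delta_j(\hat q_{j-1})\\
&-N\frac{|\zeta_{j-1}|+\eta}2\big(\Delta_j(\hat q_j)-\Delta_j(\hat q_{j-1})\big)-N\sqrt\delta\log n_\delta .
\end{align*}
Apply $\cE_{-L}$ and separate the two random terms by the Cauchy--Schwarz inequality. The first is at least $\cE_{-\max(2L,L')}[Z]$, and the second is controlled by \eqref{Ybound}. Letting $\eta\to0$ proves \eqref{ind} at level $j-1$.

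At level $0$, \eqref{ind} reads $\liminf p_N\ge c_0$. Let $\delta\to0$ and use \eqref{sume}, \eqref{env} and \eqref{V2}. The total loss is at most $\sum_j|\zeta_{j-1}|(\Delta_j(q_j)-\Delta_j(q_{j-1}))$, which gives \eqref{goal}.
\end{proof}

Propositions \ref{upper} and \ref{lower} prove parts (b) and (c) of Theorem \ref{main}, and the inequality in (a).

\section{Scales of both signs}

\subsection{Existence of the limit}

We approximate $p_N$, uniformly in $N$, by the quenched pressure of a model with vector spins. Split each scale into $n$ equal parts, and again write $r$ for the number of scales. For a signed measure $A$ on $\{-1,1\}^N$ define the seminorm
\[
\|A\|_j^2=\sum_{\sigma,\sigma'}A(\sigma)A(\sigma')\Delta_j(R(\sigma,\sigma')).
\]
A \emph{strategy} is a random configuration $\sigma$ together with a filtration $(\cG_j)_{0\le j\le r}$ such that $H_j$ is $\cG_j$-measurable and independent of $\cG_{j-1}$. With $A_j$ the law of $\sigma$ given $\cG_j$, its value is
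\[
\frac1N\Big(\E\Big[H_{\le r}(\sigma)+h\sum_i\sigma_i\Big]+\Ent(\sigma|\cG_r)\Big)+\frac12\sum_j\zeta_{j-1}\E\|A_j\|_j^2 .
\]
The supremum of the values is $p_N+O(1/n)$. To see this, use \eqref{rep} for a Brownian motion with increments $H_j$ on $[j-1,j]$; any strategy is embedded in continuous time by adding independent Brownian bridges. The integrand $\E\|A_s\|_j^2$ is nondecreasing in $s$, so the errors made by evaluating it at $s=j$ telescope within each original scale.

On the tree $[k]^r$ give $H_j$ depth $j$, as in Section 3. Let $\hat H$ be the sum over the leaves of their energies, external field included. For a node $u\in[k]^{j-1}$ let $\bar\tau_u$ be the empirical measure of the configurations $\sigma^a$ below $u$. Define
\be\label{phat}
\hat p_N=\frac1{KN}\E\log\sum_{\tau=(\sigma^a)}\exp\Big(\hat H(\tau)+\frac N2\sum_j\zeta_{j-1}\kappa_j\sum_{u\in[k]^{j-1}}\|\bar\tau_u\|_j^2\Big).
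\ee

\begin{lemma}\label{approx}
$|p_N-\hat p_N|\le C/n+C_nk^{-1/4}$, with constants independent of $N$ and $k$.
\end{lemma}

\begin{proof}
Run the optimizer of \eqref{rep} along every branch, sampling the leaves conditionally independently. Given the Brownian path up to time $j$, the measure $\bar\tau_u$ is an average of $k$ independent measures with mean $A_j$. The Gibbs variational principle then gives $\hat p_N\ge p_N-C/n-C/k$.

For the converse let $\ell=\lfloor\sqrt k\rfloor$. By sampling, each $\bar\tau_u$ is within $C\ell^{-1/2}$ in $\|\cdot\|_j$ of an empirical measure $\nu_u$ of $\ell$ points. Fix one such choice for every $\tau$ and $u$. Let $Z(\nu)$ be the part of the sum in \eqref{phat} with given $\nu=(\nu^1,\dots,\nu^r)$, where $\nu^j=(\nu_u)_{u\in[k]^{j-1}}$. There are at most $2^{\ell Nk^{j-1}}$ choices for $\nu^j$. So replacing the sum by $\max_\nu Z(\nu)$ changes $\hat p_N$ by $O(\ell/k)$.

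As a function of the standard Gaussian variables of the scales after $j$, $\log Z(\nu)$ has squared Lipschitz constant at most $K^2k^{-j}N\xi_r(1)$. By Gaussian concentration, taking the maximum over $\nu^j$ outside the expectation over those scales costs at most $CKN\sqrt{\ell/k}$. Doing this for $j=1,\dots,r-1$ in turn gives
\[
KN\hat p_N\le\E^{(1)}\max_{\nu^1}\cdots\E^{(r)}\max_{\nu^r}\log Z(\nu)+C_nKN\sqrt{\ell/k}.
\]
The optimal $\nu^j$ depends only on the scales up to $j$.

Sample $\tau$ from the Gibbs measure of $Z(\nu)$, and choose a leaf $a$ uniformly. Use $\sigma=\sigma^a$ and the Hamiltonians of its branch. Let $\cG_j$ be generated by $u=(a_1,\dots,a_{j-1})$ and all the disorder of the scales up to $j$. This is a strategy. Its entropy is at least $1/K$ times that of $\tau$ given the disorder. Moreover $A_j=\E[\bar\tau_u|\cG_j]$ is within $C\ell^{-1/2}$ of $\nu_u$. So its value is at least $\hat p_N-C_nk^{-1/4}$.
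\end{proof}

It remains to show that $\hat p_N$ converges for fixed $n$ and $k$. The second term in \eqref{phat} depends only on the matrix $Q=(R(\sigma^a,\sigma^b))$, which takes polynomially many values. Let $\hat p_N(Q)$ be the pressure restricted to one of them. Concentration gives $\hat p_N\le\max_Q\hat p_N(Q)+o(1)$.

The covariance of $\hat H$ is a convex function of the overlap matrix. So the interpolation of \cite{GT} gives $\hat p_{jN}\ge\hat p_N(Q)$ for all integers $j\ge1$. Adding one site changes $N\hat p_N$ by $O(1)$. Hence $\liminf\hat p_N\ge\limsup\hat p_N$. Letting $k\to\infty$ and then $n\to\infty$ in Lemma \ref{approx} completes the proof of (a).

\subsection{A model where the bound is strict}

Let $h=1/4$ and $\Psi_J(a)=\fs(a)+ha+Ja^4/2$ on $[0,1]$. For some $J\ge0$ this function has two maximizers $a_1<a_2$. Otherwise the maximizer would move continuously from $\tanh h<1/2$ towards $1$ as $J$ grows, and would pass through $1/2$. But $\Psi_J'(1/2)=0$ forces $J=2\log3-1$, and then $\Psi_J''(1/2)=\frac32J-\frac43>0$.

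Fix such a $J$, and take
\[
c=1/8,\qquad\Delta_1(x)=\Delta_2(x)=\varepsilon x^2,\qquad\zeta_0=-c/\varepsilon,\qquad\zeta_1=(J+c)/\varepsilon .
\]
In \eqref{rep}, let a fair coin choose $a\in\{a_1,a_2\}$, independently of the disorder. Reveal it at the start of the second scale, and take independent spins with mean $a$. This gives
\[
p(\zeta)\ge\E[\fs(a)+ha]-\frac c2(\E a^2)^2+\frac{J+c}2\E a^4=\max\Psi_J+\frac c2\Var(a^2).
\]

Now let $\alpha\in\cA$, with $x=\E\alpha$ and $a=\|\alpha\|_2\ge|x|$. Since $\Gamma\ge x^2$, we have $S_1\ge\varepsilon x^4$. By \eqref{env}, $S_2-S_1\le\varepsilon a^4$. Since $\fs(\sqrt{\,\cdot\,})$ is concave, $\E\fs(\alpha)\le\fs(a)$. Also $\E\alpha W_T\le2\sqrt\varepsilon$, and $hx-cx^4/2$ increases for $x\le1$. So \eqref{V2} gives
\[
\cV_\zeta(\alpha)\le\Psi_J(a)+2\sqrt\varepsilon .
\]
For small $\varepsilon$ this proves (d), and the proof of Theorem \ref{main} is complete.

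\bigskip

The example shows that a negative exponent can hold the system in a mixture of phases, which a single martingale $\alpha$ does not describe. For sequences outside (b) and (c) we have no scalar formula. There Lemma \ref{approx} only identifies $p(\zeta)$ as a limit of pressures of convex vector spin models, of the kind solved in \cite{P,HC}. Odd interactions are not covered, since we use the convexity of the $\xi_l$ on the negative axis.

\appendix
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{theorem}{0}
\section*{Appendix}

The average $\cE_m[X]$ is nondecreasing in $m$. If $X$ is a $c$-Lipschitz function of standard Gaussian variables, then $|\cE_m[X]-\E X|\le|m|c^2/2$. By H\"older's inequality, for all $m\in\R$ and $\eta>0$ there is $L$ such that
\be\label{holder}
\cE_m[X+Y]\ge\cE_{m-\eta}[X]+\cE_{-L}[Y].
\ee

A system with $J$ \emph{stages} consists of a function $c$ on a finite set $\Sigma$, independent centered Gaussian processes $\mathsf H_1,\dots,\mathsf H_J$ on $\Sigma$, and real exponents $n_1,\dots,n_J$. Put $n_{J+1}=1$ and
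\[
\mathsf X_J=\log\sum_{\tau\in\Sigma}e^{c(\tau)+\sum_i\mathsf H_i(\tau)},\qquad\mathsf X_{i-1}=\cE^{(i)}_{n_i}[\mathsf X_i].
\]
The \emph{pressure} is $\mathsf X_0$. Under the \emph{tilted law} $\PP'$, the $\mathsf H_i$ are sampled in order with densities $e^{n_i(\mathsf X_i-\mathsf X_{i-1})}$, and then $\tau$ is sampled from the Gibbs measure. Let $\cH_i=\sigma(\mathsf H_1,\dots,\mathsf H_i)$. We write $\E_i'$ for the expectation over two samples $\tau,\tau'$ that share the first $i$ stages and are then independent.

The next three facts are standard, and they also hold conditionally on the first stages. Let $C_i$ be the covariance of $\mathsf H_1+\dots+\mathsf H_i$. If the $C_i$ depend on a parameter, Gaussian integration by parts gives, as in \cite{G},
\be\label{der}
\dot{\mathsf X}_0=\frac12\E'\dot C_J(\tau,\tau)-\frac12\sum_{i=1}^J(n_{i+1}-n_i)\,\E_i'\dot C_i(\tau,\tau').
\ee
Suppose that $\varepsilon D$ is added to the energy, with $D$ a function of $\tau$ and the disorder. Put $D_i=\E'[D|\cH_i]$ and $D_{J+1}=D$. Differentiating the recursion twice gives
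\be\label{second}
\partial_\varepsilon^2\mathsf X_0=\sum_{i=1}^{J+1}n_i\,\E'(D_i-D_{i-1})^2 .
\ee
Finally, suppose that $n_1,\dots,n_{J+1}\ge n>0$, and that $Y$ is added to the energy or to one of the $\mathsf X_i$. The change in the pressure is the nested average of $Y$ under $\PP'$. By monotonicity in the exponents,
\be\label{tilt}
\text{change in the pressure}\ \ge\ n^{-1}\log\E'e^{nY}.
\ee

The last tool is the control representation of \cite{BD,AC}, in a form valid for exponents of both signs; compare \cite{M,C}. Let $W$ be a Brownian motion in $\R^d$ on $[0,t]$, for a filtration $(\cF_s)$, with piecewise constant covariance rate $C(s)$. Write $|u|_s^2=u\cdot C(s)u$. Let $m$ be a real step function, and let $\varphi$ be convex with bounded derivatives of all positive orders. Let $\Phi$ solve
\[
\partial_s\Phi+\tfrac12\operatorname{tr}(C\nabla^2\Phi)+\tfrac12m|\nabla\Phi|_s^2=0,\qquad\Phi(t,\cdot)=\varphi .
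\]
By the Cole--Hopf transform, $\Phi(0,0)$ is the nested average of $\varphi(W_t)$ with exponents $m$.

\begin{lemma}\label{control}
Let $A$ be bounded and $c$ integrable, both $\cF_t$-measurable, with $\varphi(y)\ge A\cdot y+c$ for all $y$. With $A_s=\E[A|\cF_s]$,
\[
\Phi(0,0)\ge\E[A\cdot W_t+c]+\frac12\int_0^tm(s)\,\E|A_s|_s^2\,ds .
\]
Equality holds for a tangent plane of $\varphi$ that is a function of $W$.
\end{lemma}

\begin{proof}
Let $dY=mCu\,ds+dW$, with $Y_0=0$ and $u$ bounded and adapted. It\^o's formula and the bound $\varphi(Y_t)\ge A\cdot Y_t+c$ give
\[
\Phi(0,0)\ge\E[A\cdot W_t+c]+\frac12\int_0^tm\,\E\big[|A_s|_s^2-|u-A_s|_s^2+|u-\nabla\Phi(s,Y_s)|_s^2\big]\,ds .
\]
Take $u=A_s$ where $m\ge0$, and $u=\nabla\Phi(s,Y_s)$ where $m<0$. For equality take $u=\nabla\Phi(s,Y_s)$ throughout, which is then a martingale, and the tangent plane at $Y_t$.
\end{proof}

Take $\varphi(y)=\log\sum_{\tau\in\Sigma}e^{\tau\cdot y+c(\tau)}$, with $\Sigma\subset\R^d$ finite. The Gibbs variational principle turns the lemma into
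\be\label{rep}
\Phi(0,0)=\max\Big\{\E[\tau\cdot W_t+c(\tau)]+\Ent(\tau|\cF_t)+\frac12\int_0^tm(s)\,\E\big|\E[\tau|\cF_s]\big|_s^2\,ds\Big\},
\ee
where the maximum is over all filtrations and all random $\tau\in\Sigma$. This covers \eqref{model}, by viewing a Hamiltonian as a vector indexed by the configurations and $\tau$ as a basis vector. For a single spin it reads
\be\label{AC}
\Phi_m(0,h)=\max_{\alpha\in\cA}\Big\{\cI(\alpha)+\frac12\int_0^Tm(s)\Gamma(s)\,ds\Big\}.
\ee

\end{document}
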